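# Beating 1−1/e Without Giving It Up: Pareto-Optimal Online Allocation with Forecasts and in Random Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit concave function whose sign determines whether a partial allocation in online fractional matching or AdWords can still be completed with competitive ratio $R$. For every $R$ and every number of stages, it yields a polynomial-time $R$-robust algorithm whose consistency is optimal among algorithms with any kind of prediction. The optimal tradeoff does not collapse at full robustness: an algorithm can be exactly $(1-1/e)$-competitive on every input and earn $2/3$ of the optimum whenever its forecast is correct. We prove that no such gain is possible when the algorithm must track an arbitrary suggested matching. The same function gives an optimal algorithm for simultaneous adversarial and random-order AdWords in large markets. Its random-order ratio at worst-case ratio $1-1/e$ lies between $0.84$ and $0.913$. The previous bounds were $0.76$ and $0.976$.

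## 1. Introduction

In fractional AdWords, each advertiser $j\in J$ has a budget $B_j$. Impressions arrive online with bids $b_{ij}$ and are split irrevocably among the advertisers, who pay their bids up to their budgets. Vertex-weighted fractional matching is the case $b_{ij}\in\{0,B_j\}$. When bids are small relative to budgets, independent rounding makes a fractional algorithm integral at a vanishing loss.

If impressions arrive in $k$ batches, the optimal competitive ratio is $R_k=1-(1-1/k)^k$ [FN]. In the classical online model, written $k=\infty$, it is $R_\infty=1-1/e$ [KVV, MSVV]. An algorithm is **$R$-robust** if $\mathbb E[\mathrm{ALG}]\ge R\cdot\mathrm{OPT}$ for every input and every prediction. We ask how well such an algorithm can do on favourable inputs, in three settings.

- **Forecasts.** The prediction is an input sequence. The algorithm must earn $C\cdot\mathrm{OPT}$ when the prediction is correct. Let $C_k^{\rm for}(R)$ be the best possible $C$.
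- **Tracking.** The prediction is a feasible allocation, revealed step by step. The algorithm must earn $C$ times its value. Let $C_k^{\rm tr}(R)$ be the best possible $C$. One may suggest an optimal allocation for the forecast, so $C_k^{\rm tr}\le C_k^{\rm for}$.
- **Random order.** There is no prediction. The algorithm must earn $C\cdot\mathrm{OPT}$ in expectation when the order is random.

### Previous results

Following [MNS, SE, CJS], Lindermayr, Megow and Paul [LMP] proved
$$C_k^{\rm tr}(R)\ge k(1-R)^{1/k}+R-(k-1),\qquad C_\infty^{\rm tr}(R)\ge 1+R+\ln(1-R).$$
All of these tradeoffs give consistency $1-1/e$ at robustness $1-1/e$ in the online model.

An optimal tradeoff was known only for two stages, where Jin and Ma [JM] obtained $1-(1-\sqrt{1-R})^2$. This was also the best upper bound for general $k$, and [LMP] ask for a better one. For $k=\infty$, [CJS] give numerical upper bounds on tracking.

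In random order, ratio $1-o(1)$ is possible in large markets [DH]. Mirrokni, Oveis Gharan and Zadimoghaddam [MOZ] asked how much of this a $(1-1/e)$-robust algorithm can keep. They showed that the algorithm of [MSVV] achieves $0.76$ and that no such algorithm exceeds $0.976$. We know of no improvement to either bound. See [EKM] for smaller $R$.

### What is new

For forecasts and for random order, we give Pareto-optimal algorithms for every $R$. For $k=\infty$ and $R=1-1/e$, the resulting bounds are as follows.

| Setting | Previously | This paper |
|---|---|---|
| Forecasts | $[1-1/e,\ 0.846]$ | optimal algorithm, with ratio in $[2/3,\ 0.823]$ |
| Tracking | at least $1-1/e$ | exactly $1-1/e$ |
| Random order | $[0.76,\ 0.976]$ | optimal algorithm, with ratio in $[0.84,\ 0.913]$ |

We also improve the Jin–Ma upper bound for every $k\ge3$ and every $R>0$.

We do not determine the two optimal constants exactly, nor the interior of the tracking frontier. Our random-order algorithm knows the number of impressions and is analysed in a large-market limit, as in [DH]. The algorithm behind the $0.76$ bound does not need that number.

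The idea of solving one optimization problem per prediction is due to Balseiro, Kroer and Kumar [BKK], who used it for a single resource. Other borrowed ideas are credited where they are used.

## 2. Definitions and results

A *step* is one batch, or one impression if $k=\infty$. An advertiser's *load* is its spend divided by its budget. The load increments available in step $t$ form a down-closed polytope $P_t\subset\mathbb R_+^J$. We let loads exceed $1$ and discard the excess. Put
$$\operatorname{val}(X)=\sum_jB_j\min\{1,X_j\},\qquad \mathcal O_t=(P_1+\dots+P_t)\cap[0,1]^J,\qquad \mathrm{OPT}_t=\max_{O\in\mathcal O_t}\operatorname{val}(O).$$
We call the elements of $\mathcal O_t$ *benchmarks*.

Fix $R\le R_k$. We use the polynomials $g_d(x)=(1-\frac{1-x}{d})^d$ of [FN], together with $g_0=0$ and $g_\infty(x)=e^{x-1}$. For $x,o\in[0,1]$ let
$$\psi_d(x)=\min\{R,\,1-g_d(x)\},\qquad F_d(x,o)=x-R+(1-o)\psi_d(x).$$
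For $x>1$ set $F_d(x,o)=F_d(1,o)$. The **safety margin** of loads $X$ after step $t$ is
$$\Phi_t(X)=\min_{O\in\mathcal O_t}\ \sum_jB_j\,F_{k-t}(X_j,O_j).$$

The function $F_d$ is affine in $o$. It is concave, nondecreasing and $1$-Lipschitz in $x$, because $g_d$ is convex with slope in $[0,1]$. Hence $\Phi_t$ is concave and can be evaluated by a linear program. Moreover,
$$\Phi_0(0)=0,\qquad \Phi_t(X)\le\operatorname{val}(X)-R\cdot\mathrm{OPT}_t.\tag{1}$$

The **guard** is the online algorithm that chooses, in step $t$, an increment $x\in P_t$ maximizing $\Phi_t(X+x)$.

The *blow-up* $I^N$ of an instance $I$ replaces each advertiser by $N$ identical twins, and each impression by $N$ consecutive copies on which all the twins bid. Blow-ups preserve the classes of vertex-weighted and unweighted instances, and $\mathrm{OPT}(I^N)=N\cdot\mathrm{OPT}(I)$.

**Theorem 1 (safe states).**

(a) For all loads $X$, we have $\max_{x\in P_t}\Phi_t(X+x)\ge\Phi_{t-1}(X)$. So the guard, started from $X$ after step $t$, ensures $\mathrm{ALG}-R\cdot\mathrm{OPT}\ge\Phi_t(X)$ on every continuation.

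(b) Run any $(R-\varepsilon)$-robust algorithm, with any prediction, on $I^N$. Let $\bar X_t$ be its expected loads after the copies of step $t$, with each load capped at $1$ and then averaged over twins. Then $\Phi_t(\bar X_t)\ge-\varepsilon\sum_jB_j-o(1)$ as $N\to\infty$.

For an instance $I$ with $T$ steps, define the convex program
$$V_R(I)=\max\Big\{\operatorname{val}(X_T)\ :\ X_0=0,\ \ X_t-X_{t-1}\in P_t\ \text{ and }\ \Phi_t(X_t)\ge0\ \text{ for all }t\Big\}.\tag{2}$$
It is feasible by Theorem 1(a). The ellipsoid method solves (2), and each step of the guard, to accuracy $\eta$ in time polynomial in the input size and $\log(1/\eta)$. We ignore this numerical error.

**Theorem 2 (optimal use of predictions).** For every $k\le\infty$ and $R\le R_k$, there is a polynomial-time $R$-robust algorithm that earns $V_R(I)$ whenever its forecast $I$ is correct. No $R$-robust algorithm, with any kind of prediction, earns more than $N(V_R(I)+o(1))$ on $I^N$. Hence
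$$C_k^{\rm for}(R)=\inf_I \frac{V_R(I)}{\mathrm{OPT}(I)},$$
and this algorithm attains it.

**Theorem 3 (the frontier).**

(a) $C_\infty^{\rm for}(1-1/e)\ge2/3$.

(b) $C_\infty^{\rm tr}(1-1/e)=1-1/e$, even for unweighted matching.

(c) $C_\infty^{\rm for}(1-1/e)<0.823$. For all $3\le k\le\infty$ and $0<R\le R_k$,
$$C_k^{\rm tr}(R)\le C_k^{\rm for}(R)<1-(1-\sqrt{1-R})^2.$$

For random order, a *market* $\mathcal M$ consists of budgets $B_j$ and finitely many impression types $i$, with bids $b_{ij}$ and frequencies $p_i$. Its size-$n$ instance has budgets $nB_j$ and $n$ impressions in uniformly random order, of which $np_i+O(1)$ have type $i$. The algorithm knows only $n$ and the budgets.

Let $C^{\rm ro}(R)$ be the supremum of all $C$ with the following property. For every $\varepsilon>0$, some $(R-\varepsilon)$-robust algorithm has ratio at least $C-o(1)$ on every market as $n\to\infty$.

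**Theorem 4 (adversarial and random order).** For every $R\le1-1/e$ and $\varepsilon>0$, there is a polynomial-time $(R-\varepsilon)$-robust algorithm with ratio at least $C^{\rm ro}(R)-o(1)$ on every market. Moreover,
$$0.84\le C^{\rm ro}(1-1/e)\le0.913.$$
The upper bound holds even if robustness is required only for small bids.

## 3. Safe states and the optimal algorithm

### Proof of Theorem 1(a)

We first show that for $d\ge1$ and $x,o,y\ge0$ with $o+y\le1$,
$$F_{d-1}(x+y,o+y)\ge F_d(x,o).\tag{3}$$
If $x+y\ge1$, the left side is at least $1-R=F_d(1,o)$, and (3) follows.

Otherwise we use the inequality $(1-y)g_{d-1}(x+y)\le g_d(x)$, as in [LMP]. It is trivial for $d=1$, is AM–GM for $2\le d<\infty$, and is $1-y\le e^{-y}$ for $d=\infty$. Put $p=\psi_{d-1}(x+y)$. Since $1-\psi_d=\max\{1-R,g_d\}$, we get $(1-y)(1-p)\le1-\psi_d(x)$. Therefore
$$y+(1-o-y)p\ \ge\ (1-o)\big(y(1-p)+p\big)\ \ge\ (1-o)\psi_d(x),$$
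which is (3).

By the minimax theorem,
$$\max_{x\in P_t}\Phi_t(X+x)=\min_{O'\in\mathcal O_t}\ \max_{x\in P_t}\ \sum_jB_jF_{k-t}(X_j+x_j,O'_j).$$
Write $O'=O+y$ with $O\in\mathcal O_{t-1}$ and $y\in P_t$, choose $x=y$, and apply (3) to each advertiser. This proves the first claim. The second follows from (1). ∎

### Proof of Theorem 1(b)

Write $\bar X=\bar X_t$, and let $O$ attain $\Phi_t(\bar X)$. Let $d=k-t$, or $d=\lceil\sqrt N\rceil$ if $k=\infty$. We replace the rest of the input by the nested instance of [KVV, FN], once for each advertiser $j$ with $1-g_d(\bar X_j)<R$.

For such a $j$, put $n=\lfloor(1-O_j)N\rfloor$ and $\delta=(1-\bar X_j)/d$. Skip $j$ if $n=0$. Choose a uniformly random chain $U_1\supseteq\dots\supseteq U_d$ of sets of twins of $j$, with $|U_i|=\lceil n(1-\delta)^{i-1}\rceil$. Let $U_{d+1}=\emptyset$. In the $i$-th new batch, $|U_i|-|U_{i+1}|$ impressions arrive, and exactly the twins in $U_i$ bid $B_j$ on them. If $k=\infty$, batches are presented one impression at a time.

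The optimum can route the benchmark $O$ to the twins outside $U_1$ and then fill $U_1$. It thus gains an additional $nB_j$.

Let $y_i\le|U_i|-|U_{i+1}|$ be the expected total capped load that the algorithm adds in batch $i<d$. Given the input up to that batch, $U_d$ is a uniformly random subset of $U_i$. In the last batch the algorithm can use only the free capacity of $U_d$. So its expected gain, divided by $B_j$, is at most
$$\sum_{i<d}y_i+|U_d|\Big(1-\bar X_j-\sum_{i<d}\frac{y_i}{|U_i|}\Big).$$
This is nondecreasing in each $y_i$. It is therefore at most $n(1-(1-\delta)^d)+O(d)=n(1-g_d(\bar X_j))+O(d)$. Summing over advertisers,
$$\frac{\mathbb E[\mathrm{ALG}-R\cdot\mathrm{OPT}]}{N}\le\sum_jB_j\Big(\bar X_j-RO_j+(1-O_j)\big(\psi_d(\bar X_j)-R\big)\Big)+o(1)=\Phi_t(\bar X)+o(1).$$
For $k=\infty$ we used that $g_d\to g_\infty$ uniformly. By robustness, the left side is at least $-\varepsilon\sum_jB_j$. ∎

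### Proof of Theorem 2

Follow an optimal solution of (2) while the input agrees with the forecast, and run the guard from the first disagreement. The margin is always nonnegative, so the algorithm is $R$-robust by (1).

Conversely, the averaged loads of any $R$-robust algorithm on $I^N$ have increments in $P_t$. By Theorem 1(b), every limit point of these loads is feasible for (2). ∎

### Proof of Theorem 3(c)

We use the instance of [JM]. There is a heavy vertex of weight $1$ and a light vertex of weight $w\le1$. The first impression is adjacent to both, and the second only to the heavy vertex.

Suppose a solution of (2) gives the light vertex load $1-x$. Then the heavy vertex has load at most $x$ after the first step. The benchmark that fills only the heavy vertex gives
$$f(x):=x-R+w\big(2-x-R-g_{k-1}(1-x)\big)\ge0.$$
The function $f$ is increasing, and the solution's ratio is at most $1-wx/(1+w)$.

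Let $x_0=1-\sqrt{1-R}$ and $w=x_0/(1-x_0)\le1$. Then $f(x_0)=w\big(1-x_0-g_{k-1}(1-x_0)\big)$, which is negative for $k\ge3$. So the ratio is strictly below $1-x_0^2$.

For $k=\infty$, $R=1-1/e$ and $w=0.68$, we have $f(0.438)<0$. The ratio is then below $0.823$. ∎

## 4. Consistency 2/3 at robustness 1−1/e

In Sections 4, 5 and 7 we take $k=\infty$ and $R=1-1/e$, and write
$$\psi(x)=(1-e^{x-1})^+,\qquad \phi(x)=\int_0^x\psi.$$
Then $F(x,o):=F_\infty(x,o)=\phi(x)-o\,\psi(x)$. On $[0,1]$,
$$\phi(x)=x+\psi(x)-R=Rx-\frac{e^x-1-x}{e}.$$

By duality, it will suffice to do well against a weighted family of benchmarks. In each step we follow a mixture of the optimum and the benchmarks, giving extra weight to benchmarks that will be tested soon. The first lemma defines the weights.

Let $s_0=5/6$, $\beta=3/5$ and $\hat r=\max\{1,r\}$. For $0\le r\le m$ define
$$s(m,r)=s_0+\beta\,\frac{\hat m-\hat r}{m+s_0},\qquad \gamma(m)=1-\int_0^m\frac{dr}{m+s(m,r)},\qquad \lambda(r)=\frac1{\hat r+s_0}.$$
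Then $s_0\le s\le1/R$, the function $s$ is nonincreasing in $r$, and $0<\gamma\le1$.

**Lemma 5.**

(i) $\dfrac{(s(m,r)-s_0)^2}{m+s_0}\le\dfrac{\beta^2}4\big(\lambda(r)-\lambda(m)\big)$.

(ii) $m\,\phi(\gamma(m))+\gamma(m)\ge1-s_0/e$.

*Proof.* Put $n=m+s_0$. Part (i) is trivial for $m\le1$. For $m\ge1$ it follows from $4\rho(n-\rho)\le n^2$ with $\rho=\hat r+s_0$.

For (ii), first let $m\le1$. Then $\gamma=s_0/n$, and the left side equals $\gamma+s_0(1-\gamma)\phi(\gamma)/\gamma$. Its derivative in $\gamma$ is at least $1-s_0R-s_0/2>0$. So this case follows from the case $m=1$.

Now let $m\ge1$ and $\delta=s(m,r)-s_0$. We have
$$\frac\delta n\le\frac{\beta(m-1)}{n^2}\le\frac9{110},\qquad \frac1{n+\delta}\le\frac1n-\frac{110}{119}\cdot\frac\delta{n^2},\qquad\int_0^m\delta\,dr=\frac{\beta(m^2-1)}{2n}.$$
With $u=1/n\le6/11$, these give
$$\gamma\ge u\Big(\tfrac56+\tfrac{33}{119}\big(1-\tfrac{11}6u\big)\big(1+\tfrac u6\big)\Big)\ge uq,\qquad q:=1.11-0.462u-0.085u^2.$$
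Here $uq\le5/11$, and $\phi(x)\ge Rx-0.216x^2$ on $[0,5/11]$. Expanding also shows that $(1-\frac56u)q^2\le1.233-2.05u+0.9u^2$. Since $mu=1-\frac56u$,
$$\begin{aligned}m\phi(\gamma)+\gamma&\ge q(0.632+0.473u)-0.216\,u\big(1-\tfrac56u\big)q^2\\&\ge0.7015-0.034u+0.17u^2-0.235u^3\\&\ge0.7015-0.034u+0.041u^2\ >\ 0.694\ >\ 1-s_0/e.\qquad∎\end{aligned}$$

The next lemma is the mass-shifting argument of Motzkin and Straus [MS].

**Lemma 6.** For a finite family of intervals $I$ with numbers $w_I,\xi_I\ge0$,
$$\sum_Iw_I\xi_I-\frac1{2e}\sum_{I\cap I'\ne\emptyset}\xi_I\xi_{I'}\ \le\ \frac e2\,\max_{\mathcal D}\sum_{I\in\mathcal D}w_I^2.$$
The second sum is over ordered pairs, including $I=I'$. The maximum is over subfamilies $\mathcal D$ of pairwise disjoint intervals.

*Proof.* The left side is affine under a transfer of $\xi$-mass between two intersecting intervals. So we can move all their mass to one of them without decreasing it. After repeating this, the support is pairwise disjoint. Now use $w\xi-\xi^2/(2e)\le ew^2/2$. ∎

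### Proof of Theorem 3(a)

**Duality.** Let $a_t\in P_t$ be such that $\sum_ta_t\in\mathcal O_T$ is optimal. We want loads that satisfy $\operatorname{val}(X_T)\ge\frac23\mathrm{OPT}$ and $\sum_jB_jF(X_{\tau,j},O_j)\ge0$ for all $\tau$ and all $O\in\mathcal O_\tau$.

These are concave constraints on a compact convex set. If they are infeasible, the minimax theorem gives a finite nonnegative combination that is strictly violated everywhere. After a small perturbation and scaling, the first constraint has weight $1$. Constraints with the same $\tau$ can be merged, because $F$ is affine in $o$. So it suffices to achieve
$$\operatorname{val}(X_T)+\sum_\tau\mu_\tau\sum_jB_jF(X_{\tau,j},O^\tau_j)\ \ge\ \tfrac23\,\mathrm{OPT}\tag{4}$$
for arbitrary given weights $\mu_\tau\ge0$ and benchmarks $O^\tau\in\mathcal O_\tau$.

**The allocation.** Write $O^\tau=\sum_{t\le\tau}o_t^\tau$ with $o_t^\tau\in P_t$. Put $m_t=\sum_{\tau\ge t}\mu_\tau$. For each integer interval $I=[t,\tau]$ let
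$$s_I=s(m_t,m_{\tau+1}),\qquad y_I=\frac{\mu_\tau}{m_t+s_I}\,o_t^\tau.$$
In step $t$, allocate $\gamma(m_t)a_t+\sum_{\tau\ge t}y_{[t,\tau]}$. Since $s$ is nonincreasing in $r$, the coefficients of $a_t$ and the $o^\tau_t$ sum to at most $1$. So this increment lies in $P_t$.

We prove (4) one advertiser at a time and drop the index $j$. Summing by parts, the advertiser's contribution per unit of budget is
$$\Pi=\sum_t\int_{X_{t-1}}^{X_t}\big(\mathbf 1_{x<1}+m_t\psi(x)\big)\,dx-\sum_{I=[t,\tau]}(m_t+s_I)\,y_I\,\psi(X_\tau).$$
We need $\Pi\ge\frac23\sum_ta_t$. The form (4) shows that $\Pi$ is concave in the vector $(a_t)$, which lies in the simplex $\sum_ta_t\le1$. So we may assume that this vector is zero or a unit vector.

Add the load of step $t$ in pieces: first $\gamma(m_t)a_t$, then the $y_{[t,\tau]}$ in any order. Piece $I=[t,\tau]$ contributes to $\Pi$ the integral, over the load range it occupies, of
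$$\mathbf 1_{x<1}+m_t\psi(x)-(m_t+s_I)\psi(X_\tau).\tag{5}$$
This integrand is nonnegative, since $x\le X_\tau$ and $s_I\le1/R$. That settles the zero vector.

**Pieces before the optimum's piece.** Suppose $a_{t^*}=1$, and let $X=\min\{1,X_{t^*-1}\}$. Discard the contributions (5) from loads above $X$. From now on, $y_I$ denotes the length of piece $I$ inside $[0,X]$.

Let $X'=\min\{X,X_\tau\}$. On $[0,1]$ we have $\psi\le R$ and $\psi'\le-1/e$. So for $x<X$, the integrand (5) is at least
$$1-s_0\psi(x)-R(s_I-s_0)+\frac{m_t+s_0}e\,(X'-x).$$
The length $X'-x$ consists of the rest of piece $I$ and all later pieces whose intervals meet $I$.

Put $\xi_I=y_I\sqrt{m_t+s_0}$ and $w_I=R(s_I-s_0)/\sqrt{m_t+s_0}$. Since $m_t$ is nonincreasing, the pieces contribute at least
$$X-s_0\phi(X)-\sum_Iw_I\xi_I+\frac1{2e}\sum_{I\cap I'\neq\emptyset}\xi_I\xi_{I'}.$$
By Lemma 5(i), $w_I^2\le\frac14R^2\beta^2\big(\lambda(m_{\tau+1})-\lambda(m_t)\big)$. Over disjoint intervals these differences sum to at most $\lambda(0)$. By Lemma 6, the pieces contribute at least $X-s_0\phi(X)-\lambda_0$, where
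$$\lambda_0=\frac{eR^2\beta^2}{8(1+s_0)}<0.02667.$$

**The optimum's piece.** Let $m=m_{t^*}$ and $\gamma=\gamma(m)$. Adding this piece gives $\Pi\ge h(X)-\lambda_0$, where
$$h(X)=\min\{1,X+\gamma\}-s_0\phi(X)+m\big(\phi(X+\gamma)-\phi(X)\big).$$
For $X\ge1-\gamma$ we have $h(X)\ge1-s_0/e$. By Lemma 5(ii), also $h(0)\ge1-s_0/e$.

On $[0,1-\gamma]$, the function $h$ has the form $c_0+(1-s_0)X+c_1e^X$. It is increasing if $c_1\ge0$ and concave otherwise, so its minimum is at an endpoint. Hence
$$\Pi\ge1-s_0/e-\lambda_0>0.69343-0.02667>\tfrac23.\qquad∎$$

## 5. Tracking is not free

We prove Theorem 3(b). The lower bound follows from robustness. For the upper bound we hide the suggested vertices among decoys in an upper-triangular instance, in the spirit of [CJS], and then reuse the decoys.

**The instance.** Fix $K\ge1$ and $n\ge4$. There are $n^{nK}$ offline vertices of unit weight, which makes all sizes below integral. All sums over vertices are divided by $n^{nK}$. Each vertex has a level, initially $0$, and is active, asleep or retired. Initially all are active.

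There are $K$ rounds. A round first wakes all sleeping vertices and then performs phases $i=1,\dots,n$:

1. Let $U$ be the set of active vertices of level $i-1$. Then $|U|/n$ online vertices arrive, each adjacent to all of $U$.
2. The prediction matches them to a uniformly random set $A\subseteq U$.
3. All of $U$ moves to level $i$, and $A$ retires. A uniformly random set $D\subseteq U\setminus A$ with $|D|=|A|$ falls asleep.

After the last round, each unretired vertex of level $n$ receives a private online neighbour, and the prediction matches the two.

Run a $(1-1/e)$-robust, $C$-consistent algorithm on a large blow-up of this instance and its prediction. Let $X$ be the averaged loads of Theorem 1(b). They depend only on the random choices made so far. They have nonnegative margin up to an error that we absorb into the $O(1/n)$ terms.

Let $L$ be a vertex's level divided by $n$, and let $\xi=X-L$. Let $\delta_r=\mathbb E\sum\xi^+$ at the end of round $r$, with $\delta_0=0$. We show that $\delta_K\to0$ as $n\to\infty$.

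**The benchmark for round $r$.** Set $O=1$ on the vertices that retired before round $r$ or fell asleep in round $r$. Set $O=0$ elsewhere. This benchmark matches every online vertex so far, so $\sum O=\sum L$. Put $M=(1-O)e^{L-1}$, evaluated at the end of the round. Taylor's theorem gives
$$F(X,O)\le\big(L-O+1/e-M\big)+(1-M)\xi-\frac{(1-O)\xi^2}{2e}.\tag{6}$$

A vertex takes part in at most $n$ phases. Each raises its $L$ by $1/n$ and sets its $O$ to $1$ with probability $1/n$. So each multiplies the expectation of $(1-O)e^{L-1}$ by $e^{1/n}(1-1/n)=1-O(n^{-2})$. The first term of (6) therefore has expected sum $O(1/n)$.

For the second term, the deviation accumulated before round $r$ contributes at most $\delta_{r-1}$. Now condition on everything up to the choice of $A$ in phase $i$ of round $r$. By the same calculation, every vertex of $U$, whether suggested or not, has $\mathbb E M=e^{i/n-1}+O(1/n)$. The increments of $\xi$ in this phase have nonpositive sum, and their absolute values sum to at most $2/n$. So the phase contributes at most $O(n^{-2})$.

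The margin is nonnegative, so (6) and Cauchy–Schwarz give
$$\eta:=\mathbb E\sum(1-O)\xi^+\le\sqrt{2e\,\delta_{r-1}+O(1/n)}.$$

**Vertices with $O=1$.** Those that retired before round $r$ contribute at most $\delta_{r-1}$ to $\delta_r$. Those that fall asleep in phase $n$ have $\xi\le0$.

In a phase $i<n$, a vertex of $U\setminus A$ falls asleep with probability $1/(n-1)$. With at least half that probability it instead retires in phase $i+1$. In that case it has $O=0$, and its $\xi$ drops by at most $1/n$. So the sleeping vertices contribute at most $2\eta+O(1/n)$.

Altogether $\delta_r\le\delta_{r-1}+3\eta+O(1/n)$. By induction, $\delta_K\to0$ for fixed $K$.

**Conclusion.** The final private arrivals affect only vertices with $L=1$, so $\mathbb E[\mathrm{ALG}]\le\mathbb E\sum L+\delta_K$. The sum $\sum L$ equals the fraction of retired vertices, whose expectation is at most $1-(1-1/n)^n$.

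The prediction misses only vertices that fell asleep in every round. Sleeping and retiring are equally likely, so this has probability at most $2^{-K}$. Letting $n\to\infty$ gives $C(1-2^{-K})\le1-1/e$. Now let $K\to\infty$. ∎

## 6. An optimal algorithm for random order

In this section $k=\infty$ and $R\le1-1/e$. We first show that small violations of safety can be repaired.

**Lemma 7.** Let $Y$ be any online allocation rule, let $\Delta>0$, and let $K\ge2$ be an integer. There is an $(R-3/K)$-robust algorithm that earns at least $\operatorname{val}(Y)-\Delta K^K$ on every input on which $\Phi_t(Y_t)\ge-\Delta$ for all $t$.

*Proof.* Simulate $K$ copies. Copy $i$ runs the guard while $\mathrm{OPT}_t\le\Delta K^i$, and uses the increments of $Y$ afterwards. The algorithm follows the average of the copies as long as this keeps $\Phi_t\ge-3\,\mathrm{OPT}_t/K$. When it would not, the algorithm switches permanently to the guard. The guard preserves that inequality, so the algorithm is $(R-3/K)$-robust.

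Suppose $\Phi_t(Y_t)\ge-\Delta$ throughout. The part of $Y$ that copy $i$ skips has value at most $\Delta K^i$. So the copy's value and margin are at most $\Delta K^i$ below those of $Y$. Its margin is therefore

- nonnegative when $\mathrm{OPT}_t\le\Delta K^i$;
- at least $-2\,\mathrm{OPT}_t/K$ when $\mathrm{OPT}_t>\Delta K^{i+1}$;
- at least $\Phi_t(0)\ge-\mathrm{OPT}_t$ in between.

At any time, at most one copy is in between. By concavity, the algorithm never switches, and it has the claimed value. ∎

Lemma 7 also handles inexact forecasts. Suppose the input differs from the forecast only in positions whose largest bids, real and forecast, sum to at most $\Delta$. Then the lemma applies to the rule that follows (2) in all other positions.

For a market $\mathcal M$, let
$$P=\Big\{\Big(\sum_ip_ib_{ij}z_{ij}/B_j\Big)_j\ :\ z\ge0,\ \sum_jz_{ij}\le1\ \text{ for all } i\Big\}.$$
A *plan* is a Lipschitz path $X:[0,1]\to\mathbb R^J$ with $X(0)=0$ and $X'\in P$ almost everywhere. It is *safe* if at every time $t$ it has nonnegative margin against the benchmarks $tP\cap[0,1]^J$. Let $W_R(\mathcal M)$ be the largest value of $\operatorname{val}(X(1))$ over safe plans. Let $\mathrm{OPT}(\mathcal M)=\max_{O\in P}\operatorname{val}(O)$.

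**Proposition 8.** We have $C^{\rm ro}(R)=\inf_{\mathcal M}W_R(\mathcal M)/\mathrm{OPT}(\mathcal M)$. For each $\varepsilon>0$, one polynomial-time $(R-\varepsilon)$-robust algorithm earns at least $n(W_R(\mathcal M)-o(1))$ on every market.

*Proof. The algorithm.* Cut the input into $T=\lceil n^{1/3}\rceil$ blocks of nearly equal length. Define a rule $Y$ as follows.

1. Discard the first block and use its type frequencies to form an estimate $\hat P$ of $P$.
2. Solve (2) with $P_t=\hat P/T$, relaxing the constraints to $\Phi_t\ge-n^{-1/5}$. Here the budgets are scaled to $B_j$ and the margin uses $F_\infty$.
3. In each block $t\ge2$, split every impression as the solution splits its type in step $t$. Discard unseen types.

By Hoeffding's inequality for sampling without replacement [H], with probability $1-o(1)$ all type frequencies in all blocks are within $n^{-1/4}$ of $p$. Changing the frequencies by this much changes loads, benchmarks, values and margins by $O(n^{-1/4})$. The same holds for adding or dropping at most one block. The constants depend only on $\mathcal M$.

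It follows that the block averages of an optimal safe plan's splitting rules are feasible for the relaxed program. It also follows that, in the original units, $Y$ earns at least $n(W_R(\mathcal M)-o(1))$ and has margin at least $-2n^{4/5}$ throughout. Apply Lemma 7 with $\Delta=2n^{4/5}$ and $K=\lceil3/\varepsilon\rceil$.

*The converse.* Split each advertiser into $N$ twins with equal budgets, and run an $(R-\varepsilon)$-robust algorithm. At each arrival, the expected increment of its twin-averaged capped loads lies in $P/n$, up to $O(n^{-2})$.

The proof of Theorem 1(b) applies after $\lfloor tn\rfloor$ arrivals, for each $t<1$. Indeed, with high probability every benchmark in $tP\cap[0,1]^J$ is available up to $o(1)$. Split each impression of the continuation into $\lceil\sqrt n\rceil$ equal parts. Then all bids are small and the continuation fits in the remaining positions. Fill the unused positions with zero bids.

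Let $n\to\infty$, and then let $N\to\infty$ and $\varepsilon\to0$. By Arzelà–Ascoli, a subsequence of the expected load paths converges to a safe plan. Its value is at most $W_R(\mathcal M)$. ∎

## 7. The random-order ratio at robustness 1−1/e

It remains to prove the two numerical bounds in Theorem 4.

### 7.1 The upper bound

Take one impression type and two advertisers. The first has budget $1$ and bid $1$. The second has a large budget $M$ and bid
$$w=\frac{\phi(0.55)}{0.55R}<0.8062.$$
The optimum is $1$.

Suppose a safe plan ends with load $z$ on the first advertiser. Its final loads satisfy $\sum_jB_j\phi(X_j)\le\phi(z)+Rw(1-z)$. Against the benchmark that gives everything to the second advertiser, safety requires this sum to be at least $Rw-O(1/M)$. So $\phi(z)\ge Rwz-O(1/M)$.

Since $\phi(z)/z$ is strictly decreasing, $z\le0.55+o(1)$ as $M\to\infty$. The plan's value is at most $0.55+0.45w+o(1)<0.913$.

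### 7.2 The lower bound

Normalize $\mathrm{OPT}(\mathcal M)=1$, and let $a\in P\cap[0,1]^J$ be optimal. As in [LMP], split each advertiser $j$ into two parts with budgets $a_jB_j$ and $(1-a_j)B_j$. By concavity of $F$ and $\operatorname{val}$, merging the parts preserves safety and does not decrease value. So we may assume $a\in\{0,1\}^J$.

Let $\mathbb E$ denote the average over advertisers with $a_j=1$, weighted by $B_j$. Define
$$G=\sum_jB_j\phi(X_j),\qquad \Lambda=\max_{v\in P}\sum_jB_j\psi(X_j)v_j,\qquad A=\mathbb E\,\psi(X)\le\Lambda.$$
Since $F=\phi-o\psi$, a plan is safe if $G\ge t\Lambda$ at all times.

**Step 1: the plan.** We follow the optimum whenever it is safe to do so. Use time steps of length $\delta$. If $G\ge t\Lambda$, move in direction $a$. Otherwise move in a direction attaining $\Lambda$.

A step of the first kind starts with $G-t\Lambda\ge0$ and lowers it by $O(\delta)$. A step of the second kind raises $G$ by at least $\delta\Lambda-O(\delta^2)$. It raises $t\Lambda$ by at most $\delta\Lambda$, because $\Lambda$ never increases. So $G-t\Lambda\ge-O(\delta)$ throughout. Up to $O(\delta)$, the rate of growth of $G$ is $A$ in the first kind of step and at least $G/t$ in the second.

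Let $Y(t)$ be the time spent in steps of the first kind, and take a uniformly convergent subsequence as $\delta\to0$. The limit is a safe plan $X=Ya+Z$, with $Y$ and $Z$ nondecreasing, such that
$$G\ge tA,\qquad G'\ge Y'A+(1-Y')\,G/t\quad\text{almost everywhere}.$$
The second inequality passes to the limit in integrated form on each closed subinterval of $(0,1]$. For $\theta=t/G$ we obtain
$$\limsup_{t\to0}\theta\le\frac1R,\qquad\theta'\le Y'\,\frac{1-\theta A}G.\tag{7}$$

Let $z=Y(1)$. If $z=1$ the plan is optimal, so assume $z<1$. From here on, loads are capped at $1$.

**Step 2: comparison with two load levels.** Define $h(t)\in[0,1]$ by $A=(1-h)\psi(Y)$. The ratio
$$\frac{\psi(Y+Z)}{\psi(Y)}=\Big(1-(e^Z-1)\frac{1-\psi(Y)}{\psi(Y)}\Big)^+$$
is nonincreasing in $Y$ and in $Z$. So $h$ is nondecreasing.

The loads averaged by $\mathbb E$ lie in $[Y,1]$. On this interval both $x$ and $\phi(x)$ are concave functions of $\psi(x)$. Hence
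$$\mathbb EX\ge h+(1-h)Y,\qquad G\ge\mathbb E\phi(X)\ge h/e+(1-h)\phi(Y).\tag{8}$$

Let $H=h(1)$. If $h(1)=0$, take $H>0$ instead and let it tend to $0$ at the end. Put $c=1/(e-1)$ and
$$S(y)=y+cH,\qquad D(y)=H/e+(1-H)\phi(y),\qquad\vartheta=S/D.$$

*Claim: $\theta\le\vartheta(Y)$ at all times.*

We have $\vartheta(0)=1/R$. Also $\vartheta'\ge0$, because $\phi(y)\ge y\psi(y)$ and $c\psi\le1/e$. Put $\chi=\vartheta'\phi+\vartheta\psi$. Differentiating $\vartheta D=S$ gives
$$H\vartheta'/e+(1-H)\chi=1.\tag{9}$$
If $\vartheta'\ge e$, then $\chi\ge e\phi+\psi/R\ge1$, since $e\phi+\psi/R$ is concave and equals $1$ at both $0$ and $1$. Together with (9), this shows that $\vartheta'/e\le1\le\chi$ always.

Now evaluate $\vartheta$, $\vartheta'$ and $\chi$ at $Y$. By (8), (9) and $h\le H$,
$$\vartheta'G+\vartheta A\ \ge\ h\vartheta'/e+(1-h)\chi\ \ge\ 1.$$
So wherever $\theta\ge\vartheta(Y)$, inequality (7) gives $\theta'\le Y'\vartheta'(Y)$. With the initial condition in (7), this proves the claim.

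**Step 3: the value.** Evaluate everything at $t=1$, and write $S=S(z)$ and $D=D(z)$. The claim says that $G\ge D/S$. Let $x_0=H+(1-H)z$.

If $S\ge1$, then $1-z\le cH$. By (8), $1-\operatorname{val}\le1-x_0\le cH(1-H)<0.146$, and we are done.

Otherwise let $w=1-S>0$, so that $1-z=w+cH$. We have $\mathbb E\,e^{X-1}=H+(1-H)e^{z-1}$. Jensen's inequality and Hoeffding's lemma [H] give
$$\mathbb EX\le1+\ln\big(H+(1-H)e^{z-1}\big)\le x_0+\frac{(1-z)^2}8.$$
Since $\phi=x+\psi-R$, we also have $\mathbb E\phi(X)-D=\mathbb EX-x_0$. The advertisers with $a_j=0$ satisfy $X_j\ge\phi(X_j)/R$. Using $1/R-1=c$, we get
$$\operatorname{val}\ \ge\ \mathbb EX+\frac{G-\mathbb E\phi(X)}R\ \ge\ x_0+\frac{Dw}{RS}-\frac{c(1-z)^2}8.$$
Rearranging,
$$(e-1)(1-\operatorname{val})\le H(1-H)+\frac{(w+cH)^2}8+\frac wS\Big((1-H)(e^z-1-z)-H^2\Big).\tag{10}$$

We now use $e^z-1-z\le0.72z^2$, $z=S-cH$, $0.72c^2<1/4$ and $1/S\ge1+w$. They bound the last term of (10) by
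$$0.72\,w(1-H)(1-w-2cH)-0.75\,w(1+w)H^2.$$
Collecting powers of $H$, the right side of (10) is at most
$$0.72w-0.595w^2+(1-1.41w+0.72w^2)H-0.955H^2.$$
Its maximum over $H$ is $p(w)/3.82$, where
$$p(w)=1-0.0696w+1.1552w^2-2.0304w^3+0.5184w^4.$$
With $u=w-0.4\in[-0.4,0.6]$,
$$p=1.04031744+0.0126784\,u-u^2\big(0.783616+1.20096\,u-0.5184\,u^2\big).$$
The bracket is concave and positive at both endpoints, so $p<1.05$. Therefore
$$1-\operatorname{val}<\frac{1.05}{3.82\,(e-1)}<0.16.$$
With Proposition 8, this completes the proof of Theorem 4. ∎
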